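\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem*{remarks}{\bf Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gn}{\mathfrak n}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\vk}{\varkappa}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\renewcommand{\le}{\leqslant}
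\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the total bandwidth estimates]
{A short proof of the two-sided estimates of total bandwidth on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the total length of the spectral bands of a periodic Schr\"odinger operator on a connected periodic graph. Korotyaev and Saburova estimated it from both sides in terms of the graph and the potential. We give a short elementary proof of their theorem, with a better lower bound. The proof compares the traces of the $n$-th power of the fiber operator at zero and at a quasimomentum orthogonal to the indices of all cycles shorter than $n$. The potential cancels in this comparison, and a count of dimensions replaces the construction of special cycles. One further argument gives a lower bound which is attained in every dimension.
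\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Schr\"odinger operators on periodic graphs are the tight-binding models of crystals. The spectrum of such an operator is made up of finitely many bands, and the sum of their lengths is called the total bandwidth. Our aim is to derive the known two-sided estimates of this quantity by elementary linear algebra.

For the lattice $\Z$ two-sided estimates are due to Last \cite{L92}, see also \cite{DS83}. They rely on the discriminant of a periodic Jacobi matrix, a tool which is not available on a general graph.

For general periodic graphs Korotyaev and Saburova obtained upper estimates in \cite{KS14,KS20}. In \cite{KS22a} they added a lower estimate, using their trace formulas from \cite{KS22}, and in \cite{KS23} they treated magnetic operators. The measure of the spectrum at large coupling was studied by Fillman \cite{F25} and Saburova \cite{S26}. The lower bounds in \cite{KS23,S26} follow the method of \cite{KS22a}, and we know of no other proof of the main theorem of \cite{KS22a}.

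In this paper we prove that theorem in a stronger form. Apart from the Floquet decomposition, which defines the bands, the proof uses only basic facts about Hermitian matrices.

\subsection{Schr\"odinger operators on periodic graphs}
We work in the setting of \cite{KS22a}. Fix a lattice $\Gamma\subset\R^d$ with a basis $a_1,\ldots,a_d$. Throughout, $\cG$ is a connected infinite graph in $\R^d$ which is invariant under $\Gamma$ and has a finite quotient $\cG_*=\cG/\Gamma$, called the \emph{fundamental graph}. Loops and multiple edges are allowed, and every edge has two orientations. We write $\cV,\cA$ for the sets of vertices and oriented edges of $\cG$, and $\cV_*,\cA_*$ for those of $\cG_*$. The degree $\vk_x$ counts the oriented edges leaving $x$. We put
$$
\nu=\#\cV_*,\qquad \vk_-=\min_x\vk_x,\qquad \vk_+=\max_x\vk_x .
$$
Since $\cG$ is connected and infinite, $\vk_+\ge2$. For a real $\Gamma$-periodic potential $V$, the Schr\"odinger operator on $\ell^2(\cV)$ is
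\begin{equation}\label{H}
H=-\Delta+V,\qquad (\Delta f)_x=\sum_{(x,y)\in\cA}(f_x-f_y).
\end{equation}

\subsection{Edge and cycle indices}
For a vertex $x\in\cV$ let $[x]\in\Z^d$ consist of the integer parts of the coordinates of $x$ in the basis $a_1,\ldots,a_d$. The \emph{index} of an edge $\be=(x,y)$ is $\tau(\be)=[y]-[x]$. It is invariant under $\Gamma$, so it is defined on $\cA_*$, and it changes sign when the edge is reversed.

A \emph{cycle} of length $n\ge1$ in $\cG_*$ is any sequence
$$
\bc=(\be_1,\ldots,\be_n),\qquad \be_s=(x_s,x_{s+1})\in\cA_*,\qquad x_{n+1}=x_1 .
$$
Vertices and edges may repeat, and different sequences count as different cycles. These cycles form a finite set $\cC_n$. The index of $\bc$ is $\tau(\bc)=\tau(\be_1)+\ldots+\tau(\be_n)$. A path in $\cG$ from $x$ to $x+a_s$ projects to a cycle whose index is the $s$-th unit vector. As $\cG$ is connected,
\begin{equation}\label{span}
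\text{the indices of the cycles of $\cG_*$ span $\R^d$.}
\end{equation}

\subsection{Invariant $\cI$}
A \emph{bridge} is an edge of non-zero index. Another embedding of $\cG$ into $\R^d$ replaces the index of each edge $\be=(x,y)$ by
\begin{equation}\label{gauge}
\tau(\be)+\phi(y)-\phi(x)
\end{equation}
for some function $\phi:\cV_*\to\Z^d$, and so it may change the number of bridges. Following \cite{KS20,KS22a}, we minimize over all embeddings and put
\begin{equation}\label{I}
\cI=\tfrac12\min\#\{\be\in\cA_*:\tau(\be)\ne0\}.
\end{equation}

\subsection{Spectrum of Schr\"odinger operators}
By Floquet theory (see \cite[Theorem 1.1]{KS14}), $H$ is unitarily equivalent to the direct integral, over the quasimomenta $k\in\T^d=\R^d/(2\pi\Z)^d$, of the Hermitian $\nu\times\nu$ matrices
\begin{equation}\label{Hk}
H(k)=A(k)+W,\qquad A_{xy}(k)=\sum_{\be=(x,y)\in\cA_*}e^{i\lan\tau(\be),k\ran},
\end{equation}
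where $W$ is diagonal with entries $V_x-\vk_x$. Let $\lambda_j(X)$ denote the $j$-th smallest eigenvalue of a Hermitian matrix $X$, and abbreviate $\lambda_j(k)=\lambda_j(H(k))$. The \emph{bands} are the intervals $\sigma_j=\lambda_j(\T^d)$. The spectrum and the \emph{total bandwidth} of $H$ are
$$
\sigma(H)=\bigcup_{j=1}^\nu\sigma_j,\qquad \gS(H)=\sum_{j=1}^\nu|\sigma_j|,
$$
where $|\cdot|$ is the Lebesgue measure. The substitution \eqref{gauge} conjugates $H(k)$ by the diagonal unitary matrix with entries $e^{i\lan\phi(x),k\ran}$. Hence the bands are the same for all embeddings.

\medskip

Section \ref{Sec2} states the results and compares our proof with the earlier one. The main theorem is proved in Subsections \ref{ssLow} and \ref{ssUp}. The rest of the paper contains supplements: the best constant (Subsection \ref{ssBest}), normalized Laplacians (Section \ref{Sec4}) and examples (Section \ref{Sec5}).

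\section{Main results}\label{Sec2}

\subsection{Overview of the known estimates}
The main theorem of Korotyaev and Saburova \cite[Theorem 2.1]{KS22a} asserts that
\begin{equation}\label{KS}
\frac{2d_*}{v_*^{\nu-1}}\le\gS(H)\le4\cI,\qquad
\frac{2d_*}{\nu\,v_*^{\nu-1}}\le|\sigma(H)|\le4\cI .
\end{equation}
Here $d_*$ is whichever of $d$ and $d+1$ is even, and
$$
v_*=\vk_++\diam(V-\vk),\qquad \diam w=\max_xw_x-\min_xw_x .
$$
The upper bound is quoted there from \cite{KS20}. The lower bound is reached as follows.

$\bullet$ The potential is encoded by weighted loops of a modified fundamental graph, and is shifted to make all weights non-negative.

$\bullet$ The trace formulas of \cite{KS22} bound $\gS(H^n)$, and hence $\gS(H)$, by the number of cycles of length $n$ whose index has an odd sum of components.

$\bullet$ From a basis of the cycle space one selects $d$ cycles whose indices are to form a basis of $\Z^d$, and one changes the basis of $\Gamma$ accordingly. (This step needs a small correction, see Example \ref{E23}.)

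$\bullet$ The selected cycles are sorted by the parity of their lengths. Those of the larger class are extended to a common length by backtracking, and one checks that the extended cycles are not multiples of shorter ones.

\subsection{Estimates for Schr\"odinger operators}
Let $L_n\subseteq\R^d$ be the real linear span of the indices of all cycles of length at most $n$, and let $L_0=\{0\}$. We put
\begin{equation}\label{dn}
d_n=\dim L_n-\dim L_{n-1},\qquad \rho=\vk_++\tfrac12\diam(V-\vk).
\end{equation}

\begin{theorem}\label{T1}
For the operator $H$ given by \eqref{H} the following holds.

i) For every $n=1,\ldots,\nu$,
\begin{equation}\label{each}
\gS(H)\ge\frac{4d_n}{\rho^{\,n-1}}\,.
\end{equation}

ii) The total bandwidth and the measure of the spectrum obey
\begin{equation}\label{main}
\frac{2(d+1)}{\rho^{\,\nu-1}}\le\gS(H)\le4\cI,\qquad
\frac{2(d+1)}{\nu\,\rho^{\,\nu-1}}\le|\sigma(H)|\le4\cI .
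\end{equation}
In particular \eqref{KS} holds, because $d+1\ge d_*$ and $\rho\le v_*$.
\end{theorem}

\begin{remarks}
1) In \cite{KS22a} the quasimomentum $(\pi,\ldots,\pi)$ is fixed and the cycles are adapted to it. We leave the cycles as they are and adapt the quasimomentum to them, separately for each length $n$. Taking $k\perp L_{n-1}$ removes the potential from the trace identity, and the factor $d$ comes from $d_1+\ldots+d_\nu=d$. Thus the proof needs no weighted graph, no positivity of the potential, no cycle space or lattice basis, and no parity or backtracking argument.

2) We keep from \cite{KS22a} the idea of bounding the bandwidth by $\Tr H^n(0)-\Tr H^n(k)$ through the mean value theorem, and of counting the shifts and reverses of a cycle. The shortest cycles of non-zero index, which correspond to the first $n$ with $d_n>0$, appear in the lower bounds of \cite{KS23,S26}. For the upper estimate we use the bracketing argument of \cite{KS14,KS20}. It is included for completeness and is not new.
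\end{remarks}

With one more argument, which is not needed for \eqref{KS}, we obtain the best dependence on the dimension.

\begin{proposition}\label{P4d}
In both lower bounds of \eqref{main} the factor $2(d+1)$ can be replaced by $4d$. In particular,
\begin{equation}\label{4d}
\frac{4d}{\rho^{\,\nu-1}}\le\gS(H)\le4\cI .
\end{equation}
\end{proposition}

\begin{remark}
For bipartite graphs the bound $4d/v_*^{\nu-1}$ is stated in \cite[Section 4]{KS22a}. Both inequalities in \eqref{4d} are identities for the lattice $\Z^d$, see Example \ref{EZ}.
\end{remark}

\subsection{Estimates for normalized Laplacians}
The normalized Laplacian is $\Delta_\gn=\vk^{-1/2}\Delta\vk^{-1/2}$, where $\vk$ acts as multiplication by the degree. Its fiber matrices are $I-T(k)$ with $T(k)=\vk^{-1/2}A(k)\vk^{-1/2}$, and its bands and total bandwidth are defined as for $H$.

\begin{theorem}\label{T2}
On every graph $\cG$ as above,
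\begin{equation}\label{norm}
\frac{4d}{\vk_+^\nu}\le\gS(\Delta_\gn)\le\frac{4\cI}{\vk_-}\,.
\end{equation}
\end{theorem}

\begin{remark}
With $2d_*$ in place of $4d$ this is \cite[Theorem 2.4]{KS22a}.
\end{remark}

\section{Estimates for the combinatorial Schr\"odinger operators}\label{Sec3}

\subsection{Lower estimates}\label{ssLow}
All that we need about the graph is the following observation.

\begin{lemma}\label{L1}
If $\bc\in\cC_n$ and $\tau(\bc)\notin L_{n-1}$, then the $n$ vertices of $\bc$ are distinct. Moreover,
\begin{equation}\label{sum}
d_1+\ldots+d_\nu=d .
\end{equation}
\end{lemma}

\begin{proof}
If a vertex repeats, then $\bc$ splits at this vertex into two shorter cycles. Their indices add up to $\tau(\bc)$, so $\tau(\bc)\in L_{n-1}$. For $n>\nu$ a vertex always repeats, so $L_n=L_{n-1}$. Hence $L_\nu=\R^d$ by \eqref{span}, which is \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}.i]
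Adding a constant to $V$ does not change $\gS(H)$ or $\rho$, so we may assume that $\|W\|=\frac12\diam(V-\vk)$. The moduli of the entries in any row of $A(k)$ sum to at most $\vk_+$. Therefore $|\lambda_j(k)|\le\rho$ for all $j$ and $k$.

Let $d_n>0$. By \eqref{dn} there are cycles $\bc_1,\ldots,\bc_{d_n}\in\cC_n$ whose indices are linearly independent modulo $L_{n-1}$. Hence there is $k\in\R^d$ such that
\begin{equation}\label{k}
k\perp L_{n-1},\qquad \lan\tau(\bc_s),k\ran=\pi,\quad s=1,\ldots,d_n .
\end{equation}

Multiply out $\Tr(A(k)+W)^n$ in terms of matrix entries. A term which contains an entry of the diagonal matrix $W$ runs along a closed path with fewer than $n$ edges. The index of this path lies in $L_{n-1}$, so the term has the same value at $k$ as at $0$. The other terms sum to $\Tr A^n(k)=\sum_{\bc\in\cC_n}e^{i\lan\tau(\bc),k\ran}$. Taking real parts, we get
\begin{equation}\label{trace}
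\sum_{j=1}^\nu\big(\lambda_j^n(0)-\lambda_j^n(k)\big)
=\sum_{\bc\in\cC_n}\big(1-\cos\lan\tau(\bc),k\ran\big).
\end{equation}

On the left, $\lambda_j(0)$ and $\lambda_j(k)$ belong to $\sigma_j\subseteq[-\rho,\rho]$. By the mean value theorem the left side is at most $n\rho^{\,n-1}\gS(H)$.

On the right, all terms are non-negative. By Lemma \ref{L1}, the $n$ cyclic shifts of $\bc_s$ are distinct. They have index $\tau(\bc_s)$, and their reverses have index $-\tau(\bc_s)$. Since the $2d_n$ vectors $\pm\tau(\bc_s)$ are distinct, we obtain $2nd_n$ different cycles, and by \eqref{k} each of them contributes $2$. Thus
$$
4nd_n\le n\rho^{\,n-1}\gS(H),
$$
which is \eqref{each}.
\end{proof}

\subsection{Two-sided estimates}\label{ssUp}
We now combine the bounds \eqref{each} and add the upper estimate.

\begin{proof}[Proof of Theorem \ref{T1}.ii]
Since $\rho\ge\vk_+$, the bounds \eqref{each} give
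\begin{equation}\label{M}
\gS(H)\ge\frac{4M}{\rho^{\,\nu-1}}\,,\qquad\text{where}\quad
M=\max_{1\le n\le\nu}\vk_+^{\nu-n}d_n .
\end{equation}
By \eqref{sum} and $\vk_+\ge2$,
$$
d=d_\nu+d_{\nu-1}+\ldots+d_1\le M\big(1+2^{-1}+\ldots+2^{1-\nu}\big)<2M .
$$
As $M$ is an integer, $2M\ge d+1$. This proves the lower bound for $\gS(H)$.

For the upper bound take an embedding at which the minimum \eqref{I} is attained, and let $\cB\subseteq\cA_*$ be the set of its $2\cI$ oriented bridges. Write $H(k)=K+B(k)$, where $B(k)$ collects the terms of \eqref{Hk} with $\be\in\cB$. Then $K$ does not depend on $k$. Let $D$ be the diagonal matrix whose entry $D_x$ counts the bridges leaving $x$. The set $\cB$ is closed under reversal, so for every vector $f$
$$
|\lan B(k)f,f\ran|\le\sum_{(x,y)\in\cB}\frac{|f_x|^2+|f_y|^2}2=\lan Df,f\ran .
$$
Hence $K-D\le H(k)\le K+D$. By the minimax principle, $\sigma_j$ lies between $\lambda_j(K-D)$ and $\lambda_j(K+D)$. Summing over $j$, we obtain
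$$
\gS(H)\le\Tr(K+D)-\Tr(K-D)=2\,\#\cB=4\cI .
$$

Finally, $\sigma(H)$ is the union of the $\nu$ bands and contains the longest one. Therefore $\gS(H)/\nu\le|\sigma(H)|\le\gS(H)$, which gives the bounds for the measure.
\end{proof}

This completes the proof of \eqref{KS}.

\subsection{The best constant}\label{ssBest}
To improve the factor $2(d+1)$ we estimate the number $M$ more carefully.

\begin{proof}[Proof of Proposition \ref{P4d}]
By \eqref{M} it suffices to show that
\begin{equation}\label{Md}
M\ge d .
\end{equation}
Let $n$ be the least number with $d_n>0$, so that $\dim L_n=d_n$, and put $m=\nu-n$. By Lemma \ref{L1}, $\cG_*$ contains a path $\bp$ with $n$ distinct vertices and $n-1$ edges. Extend $\bp$ to a spanning tree $\cT$ of $\cG_*$. Each unoriented edge $\be$ outside $\cT$ forms a cycle $\bc_\be$ with the path in $\cT$ between its ends. These cycles are the standard basis of the cycle space of $\cG_*$, so their indices span $\R^d$ by \eqref{span}.

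If both ends of $\be$ lie on $\bp$, then $\bc_\be$ has length at most $n$, and $\tau(\bc_\be)\in L_n$. At most $m\vk_+$ edges have an end among the $m$ vertices outside $\bp$, and $m$ of these edges belong to $\cT$. Using $d_n\ge1$ and Bernoulli's inequality, we find
$$
d\le d_n+m(\vk_+-1)\le d_n\big(1+m(\vk_+-1)\big)\le d_n\vk_+^m\le M,
$$
as required.
\end{proof}

\section{Estimates for normalized Laplacians}\label{Sec4}

The arguments of Section \ref{Sec3} apply to $T(k)$ with only a change of weights.

\begin{proof}[Proof of Theorem \ref{T2}]
The bands of $\Delta_\gn$ are reflections of the bands of the family $T(k)$. The matrix $T(k)$ is similar to $\vk^{-1}A(k)$, so its eigenvalues lie in $[-1,1]$. For $d_n>0$ take $k$ from \eqref{k}. The mean value theorem and the $2nd_n$ cycles found in Subsection \ref{ssLow} give
$$
n\,\gS(\Delta_\gn)\ge\Tr T^n(0)-\Tr T^n(k)
=\sum_{\bc\in\cC_n}\frac{1-\cos\lan\tau(\bc),k\ran}{\vk_{x_1}\cdots\vk_{x_n}}
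\ge\frac{4nd_n}{\vk_+^n}\,,
$$
where $x_1,\ldots,x_n$ are the vertices of $\bc$. Thus $\gS(\Delta_\gn)\ge4M/\vk_+^\nu$, and \eqref{Md} yields the lower bound.

With $B(k)$ and $D$ as in Subsection \ref{ssUp}, the matrix $T(k)$ is the sum of a constant matrix and $\vk^{-1/2}B(k)\vk^{-1/2}$. The last term lies between $-\vk^{-1}D$ and $\vk^{-1}D$. The minimax principle gives $\gS(\Delta_\gn)\le2\Tr(\vk^{-1}D)\le4\cI/\vk_-$.
\end{proof}

\section{Examples}\label{Sec5}

The first example shows that the factor $4d$ cannot be increased in any dimension.

\begin{example}\label{EZ}
For the lattice $\Z^d$ with $\Gamma=\Z^d$ and $V=0$, all inequalities in \eqref{4d} and \eqref{norm} are identities.
\end{example}

\begin{proof}
The fundamental graph is one vertex with $d$ loops, so $\nu=1$, $\cI=d$ and $\vk_\pm=2d$. The only eigenvalue is $\lambda_1(k)=\sum_{s=1}^d(2\cos k_s-2)$. Hence $\gS(H)=4d$ and $\gS(\Delta_\gn)=2$.
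\end{proof}

The second example explains why we work with real subspaces. Lemma 4.5.ii in the arXiv version of \cite{KS22a} states that some $d$ cycles of length at most $\nu$ have indices forming a basis of $\Z^d$. However, a generating set of $\Z^d$ need not contain a basis.

\begin{example}\label{E23}
Let $\cG$ have the vertex set $\Z$, with $x$ joined to $x\pm2$ and $x\pm3$, and let $\Gamma=\Z$. Then no cycle of length at most $\nu$ has an index which generates $\Z$. Theorem \ref{T1} gives $\gS(H)\ge4$.
\end{example}

\begin{proof}
The graph is connected, since $3-2=1$. Here $\nu=1$, and the cycles of length one have indices $\pm2,\pm3$. None of them generates $\Z$, but each spans $\R$, so $d_1=1$.
\end{proof}

\begin{remark}
The argument of \cite{KS22a} can be repaired by asking only that the selected indices form a basis modulo $2$. In the proof above the issue does not arise, because \eqref{k} is solved over $\R$.
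\end{remark}

\end{document}
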